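\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Asymptotic formula for $k$-balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an asymptotic formula for the number of $k$-balanced binary words of length $n$, for every $k\ge 2$. The main term has order $n^2(2\cos\frac{\pi}{k+2})^n$ when $k\ge3$, and order $3^{n/3}$ in the exceptional case $k=2$. We also determine the growth rate when the slope lies in a given interval.
\end{abstract}
\maketitle

\section{Introduction}
For a finite word $u$ over $\{0,1\}$, let $|u|$ be its length and $|u|_a$ the number of occurrences of the letter $a$. A word is {\bf $k$-balanced} if $||u|_1-|v|_1|\le k$ for any two of its factors $u,v$ of equal length. Let $B_k(n)$ be the number of $k$-balanced words of length $n$. For $k=1$, Lipatov \cite{Lipatov} and Mignosi \cite{Mignosi} proved
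$$
B_1(n)=1+\sum_{j=1}^n(n+1-j)\phi(j)\sim \frac{n^3}{\pi^2},
$$
where $\phi$ is Euler's function. Akiyama \cite{Akiyama} showed that the slopes and intercepts of these words are uniformly distributed, and that the error term in a two-term formula for $B_1(n)$ decides the Riemann Hypothesis.

Much less is known for $k\ge2$. Heinis \cite{Heinis} showed that the growth is exponential, with $B_k(n)\ge 2^{n/2}$. Tarannikov \cite{Tarannikov} treated a related notion for pairs of words, and the first values of $B_2(n)$ are tabulated in \cite{OEIS}. To our knowledge, even $\lim B_k(n)^{1/n}$ has not been determined for any $k\ge 2$.

The difficulty is that the description by straight lines is lost. For $\alpha\in[0,1]$, call a word {\bf $\alpha$-thin} if each of its factors $u$ satisfies
$$
\bigl||u|_1-\alpha|u|\bigr|<\frac{k+1}2.
$$
Thin words are $k$-balanced. The converse holds for $k=1$, but not in general: $0^6110^6$ is $2$-balanced and is not $\alpha$-thin for any $\alpha$. Our first result says that the converse survives on the exponential scale. The number $Z(n,\alpha)$ of $\alpha$-thin words of length $n$ is submultiplicative, so
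$$
h_k(\alpha)=\lim_{n\to\infty}\frac1n\log Z(n,\alpha)
$$
exists. We say that $x_1\dots x_n$ has {\bf slope} $\alpha$ if $||x_1\dots x_i|_1-\alpha i|\le k$ for all $i$. Every $k$-balanced word has at least one slope (see \S2). Let $B_k(n,I)$ count the $k$-balanced words of length $n$ with a slope in $I$.

\begin{theorem}\label{Slope}
Let $k\ge2$ and let $I\subset[0,1]$ be a closed interval, possibly a point. Then
$$
B_k(n,I)=\exp\Bigl(n\max_{\alpha\in I}h_k(\alpha)+o(n)\Bigr).
$$
\end{theorem}

The function $h_2$ is computed in (\ref{h2}). It is discontinuous at every fraction in $(0,1)$ with odd denominator. Our main result is the following. Throughout, $c$ denotes a positive constant which may change from line to line. Unless stated otherwise, $c$ and the constants in $O$ and $\ll$ depend only on $k$. We put
$$
\lambda=2\cos\frac{\pi}{k+2}.
$$

\begin{theorem}\label{Main}
For $k\ge3$ we have
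\begin{equation}\label{Gen}
B_k(n)=C_k(n)\,n^2\lambda^n+O(n\lambda^n),
\end{equation}
where $C_k(n)>0$ depends only on $k$ and the parity of $n$, and only on $k$ if $k$ is odd. For $k=2$ we have
\begin{equation}\label{Two}
B_2(n)=C_2(n)\,3^{\lfloor n/3\rfloor}\bigl(1+O(e^{-cn})\bigr),
\end{equation}
where $C_2(n)=10,14,20$ for $n\equiv0,1,2\pmod 3$ respectively.
\end{theorem}

The constant in (\ref{Gen}) is the sum of the series (\ref{Const}); we have no closed form for it. In contrast with the uniform distribution for $k=1$, the slopes concentrate at $1/3$ and $2/3$ for $k=2$, and at $1/2$ for $k\ge3$. The latter holds in a strong form.

\begin{cor}\label{Conc}
Let $k\ge3$. Uniformly in $n,r\ge1$, the proportion of $k$-balanced words of length $n$ having a factor $u$ with $||u|_1-|u|_0|>k+r$ is $O(e^{-cr})$.
\end{cor}

The lower bounds $B_k(n)\gg\lambda^n$ and $B_2(n)\gg 3^{n/3}$ are easy, and we claim no novelty for them. The first comes from walks confined to $k+1$ levels, whose growth rate is classical in coding theory \cite{Chien}. The second comes from products of $001$, $010$, $100$. The factor $n^2$ in (\ref{Gen}) arises because a typical word shifts its $k+1$ levels a few times, at moments close to an arithmetic progression. Each shift has a weight, which is less than $1$ for $k\ge3$ but can exceed $1$ for $k=2$.

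For the upper bounds we cover the words by a small number of corridors, in the spirit of the container method \cite{KW}. The rearrangement used in \S2 follows the idea of Hajek's theorem \cite{Hajek} on the optimality of regular sequences.

\section{Proof of Theorem \ref{Slope}}
A {\bf path} is an integer valued function on an interval of integers, with steps $\pm1$. Its {\bf range} is its maximum minus its minimum. We identify a word $x_1\dots x_n$ with the path $T(i)=2|x_1\dots x_i|_1-i$ on $[0,n]$, up to an additive constant. The word is $k$-balanced if and only if
\begin{equation}\label{Bal}
T(a)+T(a')-T(b)-T(b')\le 2k\qquad\text{whenever } a+a'=b+b'.
\end{equation}
The left side is even, and is unchanged if a linear function is subtracted from $T$. We always write $\eta=2\alpha-1$ and
$$
w_\eta(T)=\max_i\,(T(i)-\eta i)-\min_i\,(T(i)-\eta i).
$$
Thus $T$ is $\alpha$-thin if and only if $w_\eta(T)<k+1$.

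Let $T$ be $k$-balanced, $\eta=(T(n)-T(0))/n$ and $D(i)=T(i)-T(0)-\eta i$. If $D$ is maximal at $a$, then (\ref{Bal}) with $a'=a$ and $b\in\{0,n\}$ gives $D(a)\le2k$. Likewise $D\ge-2k$. Hence the frequency of the letter $1$ is a slope of the word.

\begin{lem}\label{Pair}
Let $P,P'$ be two pieces of one $k$-balanced path, translated horizontally to $[0,\ell]$ and vertically by integers. Suppose that they agree at $a$ and at $b$. Put $m=b-a$ and $W=(P(a)-\eta a)-(P(b)-\eta b)$. Then for $i,i+m\in[0,\ell]$,
$$
P'(i+m)-P(i)-\eta m\le 2k-W.
$$
\end{lem}
\begin{proof}
By (\ref{Bal}), $P(a)+P'(i+m)-P'(b)-P(i)\le2k$.
\end{proof}

A {\bf corridor} of length $\ell$ is a sequence $V=(V_0,\dots,V_\ell)$ of non-empty finite sets of integers such that $y-i$ has the same parity for all $i$ and all $y\in V_i$. Let $Z(V)$ be the number of paths with $T(i)\in V_i$ for all $i$. The {\bf excess} of $V$ is
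$$
e(V)=\sum_{i=0}^{\ell}(\max V_i-\min V_i-k+1).
$$

Fix $\alpha$ and integers $1\le L<M$. Consider a $k$-balanced word with a slope within $1/(2M)$ of $\alpha$. We parse it from the left, as long as at least $M$ letters remain. If the next $L$ letters form an $\alpha$-thin word, they are a {\bf short block}. Otherwise the next $M$ letters are a {\bf long block}. Regard each block as a path starting at $(0,0)$. For each word $z$ of length $L$ which begins some long block, let $V^z_i$ be the set of values at time $i$ of all the long blocks beginning with $z$. We call $(V^z)_z$ the {\bf list} of the word.

\begin{lem}\label{List}
Each corridor $V$ in the list satisfies
\begin{equation}\label{Adm}
|y-\eta i|\le 4k+1\quad(y\in V_i),\qquad e(V)\le (8k+2)L.
\end{equation}
In particular there are $O_{L,M}(1)$ possible lists, whatever the length of the word.
\end{lem}
\begin{proof}
The first bound follows from the assumption on the slope. Put $u(i)=\max V_i-\eta i$ and $l(i)=\min V_i-\eta i$. Since $z$ is not thin, Lemma \ref{Pair} applies to any two blocks beginning with $z$, with the same $a,b\le L$ and $W\ge k+1$. Hence $u(i+m)-l(i)\le k-1$. On summing over $i$, only $|m|\le L$ values of each of $u$ and $l$ are left unpaired.
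\end{proof}

Let $Z_2$ be the maximum of $Z(V)$ over corridors of length $M$ satisfying (\ref{Adm}). Consider a family of words as above whose short blocks all belong to a set of size $Z_1$. If $\mu\ge1$ and
\begin{equation}\label{Crit}
Z_1\le \mu^L/2,\qquad 2^LZ_2\le\mu^M/2,
\end{equation}
then the family has $O_{L,M}(\mu^n)$ words of length $n$. Indeed, for a given list, induction shows that at most $\mu^{n'}$ sequences of blocks have total length $n'$.

\begin{lem}\label{Straight}
For fixed $\alpha$ and $L$, we have $\limsup_{M\to\infty}M^{-1}\log Z_2\le h_k(\alpha)$.
\end{lem}
\begin{proof}
Fix $\ell\ge1$. For $\mathbf z=(l_i,u_i)_{0\le i\le\ell}\in\Z^{2\ell+2}$, let $F(\mathbf z)$ count the integer sequences $S(0),\dots,S(\ell)$ with increments $0$ or $1$ and $l_i\le S(i)<u_i$. Write $\vee,\wedge$ for the coordinatewise maximum and minimum. Daykin's inequality \cite{Daykin} states that $|X||Y|\le|X\vee Y||X\wedge Y|$ for finite subsets $X,Y$ of a distributive lattice. Therefore
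$$
F(\mathbf z)F(\mathbf z')\le F(\mathbf z\vee\mathbf z')F(\mathbf z\wedge\mathbf z').
$$
Also $F(\mathbf z+\mathbf 1)=F(\mathbf z)$, where $\mathbf 1=(1,\dots,1)$. We claim that if $\mathbf z_0,\dots,\mathbf z_{N-1}$ have mean $\bar{\mathbf z}$, then
\begin{equation}\label{Jensen}
\prod_{j=0}^{N-1}F(\mathbf z_j)\le\prod_{j=0}^{N-1}F\Bigl(\Bigl\lfloor\bar{\mathbf z}+\frac jN\mathbf 1\Bigr\rfloor\Bigr).
\end{equation}
Take the $NR$ vectors $\mathbf z_j+t\mathbf 1$ with $0\le t<R$. By repeatedly replacing two vectors by their minimum and maximum, we sort all coordinates simultaneously, and the product of the values of $F$ does not decrease. In a coordinate with mean $\bar z$, exactly $N(y+1-\bar z)$ entries are $\le y$, unless $y$ is near an end of the range. So the sorted vector of rank $r$, counted from $0$, is $\lfloor\bar{\mathbf z}+(r/N)\mathbf 1\rfloor$, with a number of exceptions bounded independently of $R$. Differences between coordinates stay bounded during the sorting, and hence so does $F$. Taking $R$-th roots and letting $R\to\infty$ gives (\ref{Jensen}).

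Now let $V$ satisfy (\ref{Adm}). In terms of $S(i)=(T(i)+i)/2$, after a vertical shift if necessary, $V$ imposes bounds $l_i\le S(i)<u_i$ with integers
$$
l_i,u_i=\alpha i+O(1),\qquad \sum_{i=0}^M(u_i-l_i)\le\frac{k+1}2M+O(L).
$$
Put $N=M-\ell+1$ and $\mathbf z_j=(l_{j+i},u_{j+i})_{0\le i\le\ell}$. The intervals $[j,j+\ell]$ with $j$ in one class modulo $\ell$ cover all but $2\ell$ steps. Thus $Z(V)^\ell\le4^{\ell^2}\prod_jF(\mathbf z_j)$. The coordinates of $\bar{\mathbf z}$ satisfy
$$
\bar l_i=\bar l_0+\alpha i+O(\ell/N),\qquad \bar u_i\le\bar l_i+\frac{k+1}2+O\bigl((L+\ell)/N\bigr),
$$
the first by telescoping. Hence, for all but $O_{L,\ell}(1)$ values of $j$, the sequences counted by the $j$-th factor on the right of (\ref{Jensen}) satisfy
$$
\lfloor\alpha i+\rho\rfloor\le S(i)<\Bigl\lfloor\alpha i+\rho+\frac{k+1}2\Bigr\rfloor,\qquad\rho=\bar l_0+\frac jN.
$$
They are $\alpha$-thin, so this factor is at most $(k+1)Z(\ell,\alpha)$. The other factors are $O(2^\ell)$. The upper limit in the lemma is therefore at most $\ell^{-1}\log((k+1)Z(\ell,\alpha))$. Let $\ell\to\infty$.
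\end{proof}

Given $\alpha$ and $\varepsilon>0$, put $\mu=\exp(h_k(\alpha)+\varepsilon)$. By Lemma \ref{Straight} we can choose $L$ and then $M$ so that (\ref{Crit}) holds. Thus $B_k(n,U)\ll_{\alpha,\varepsilon}\mu^n$ for a neighborhood $U$ of $\alpha$. On the other hand, an $\alpha'$-thin word is $k$-balanced and has slope $\alpha'$, so $B_k(n,U)\ge Z(n,\alpha')$ for all $\alpha'\in U$. It follows that $h_k$ is upper semicontinuous and attains its maximum on $I$. The same observation gives the lower bound in Theorem \ref{Slope}. The upper bound follows by covering $I$ with finitely many neighborhoods $U$. \qed

\section{Theorem \ref{Main} for $k=2$}
We begin with a bound valid for all $k\ge2$. Let $s(V)$ be the largest number of intervals $[a,b]$, with $a<b$ and with disjoint interiors, on each of which the corridor $V$ has two values differing by more than $k$. Define $s(T)$ for a path in the same way.

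\begin{lem}\label{Norm}
There is $\kappa>0$ such that every corridor of length $\ell$ satisfies
$$
Z(V)\ll\lambda^\ell\exp\bigl(\kappa\, e(V)-c\,s(V)\bigr).
$$
\end{lem}
\begin{proof}
Let $A_i$ be the $V_i\times V_{i+1}$ matrix with entry $1$ where $|y-y'|=1$ and $0$ elsewhere. In the Euclidean operator norm,
$$
Z(V)\le\sqrt{|V_0||V_\ell|}\,\|A_0\cdots A_{\ell-1}\|.
$$
The bipartite graph of $A_i$ is a disjoint union of path graphs, with $N_i=|V_i|+|V_{i+1}|$ vertices in all. So $\|A_i\|\le2\cos\frac{\pi}{N_i+1}$, with equality only if $V_i\cup V_{i+1}$ is an interval. The logarithm of this bound is increasing and strictly concave in $N_i\ge2$. If $\kappa$ is its derivative at $k+1$, we get
$$
\|A_i\|\le\lambda\exp\bigl(\kappa(N_i-k-1)\bigr),
$$
with an extra factor $e^{-c}$ unless $V_i\cup V_{i+1}$ consists of $k+1$ consecutive integers.

Suppose that $V_{i-1}\cup V_i$ and $V_i\cup V_{i+1}$ are two different sets of $k+1$ consecutive integers. Then $k$ is odd and $|V_i|=(k+1)/2\ge2$. Both matrices have the simple largest singular value $\lambda$. The corresponding singular vectors on $V_i$ are $(\sin\frac{(2j-1)\pi}{k+2})_j$ and $(\sin\frac{2j\pi}{k+2})_j$, which are not proportional. Hence $\|A_{i-1}A_i\|\le\lambda^2e^{-c}$.

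Each interval counted by $s(V)$ thus provides a factor $e^{-c}$. Finally,
$$
\sum_{i<\ell}(N_i-k-1)\le e(V)+k+1-|V_0|-|V_\ell|,
$$
and the last two terms absorb the square root.
\end{proof}

In the rest of this section $k=2$. Let $0<\alpha\le1/2$. A word is $\alpha$-thin if and only if its partial sums, shifted by an integer, satisfy
$$
\alpha i+\rho\le S(i)<\alpha i+\rho+\tfrac32
$$
for one of the numbers $\rho=\langle-\alpha j\rangle$, $0\le j\le n$. Here $\langle\cdot\rangle$ is the fractional part. For given $\rho$, the time at which $S$ reaches $y$ can be chosen in $1+n_y$ ways, where
$$
n_y=\#\{i\ |\ y-\tfrac32<\alpha i+\rho\le y-1\}.
$$
As $\alpha\le1/2$, these choices are independent. The number $n_y$ is always $\lfloor1/(2\alpha)\rfloor$ or $\lceil1/(2\alpha)\rceil$. There are $\alpha n+O(1)$ relevant values of $y$, and the maximum of $\sum n_y$ over $\rho$ is $\beta n+o(n)$. Here $\beta=1/2$ for irrational $\alpha$, and $\beta=\lceil q/2\rceil/q$ for a reduced fraction $\alpha=p/q$. Hence
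\begin{equation}\label{h2}
h_2(\alpha)=h_2(1-\alpha)=\alpha\,\mathcal L(1+\beta/\alpha),
\end{equation}
where $\mathcal L$ is the piecewise linear function agreeing with $\log$ at the positive integers. Also $h_2(0)=h_2(1)=0$. Since $\beta\le1-\alpha$, we have $h_2(\alpha)\le\alpha\mathcal L(1/\alpha)$. So the maximum of $h_2$ is $\frac13\log3$, attained only at $1/3$ and $2/3$.

By Theorem \ref{Slope} and the exchange of letters, it suffices to count the words with a slope in an arbitrarily small neighborhood of $1/3$. From now on ``thin'' means $1/3$-thin. Equivalently, $Y(i)=3S(i)-i$ has range at most $4$. The walks with steps $2,-1$ on $\{0,\dots,4\}$ are the pieces of products of the three loops
$$
2\to1\to0\to2,\qquad2\to1\to3\to2,\qquad2\to4\to3\to2.
$$
Their number is $5$, $7$ or $10$ times $3^{\lfloor n/3\rfloor}$ for $n\equiv0,1,2\pmod3$. On four levels there are only $O(2^{n/3})$ walks. So the thin words and their complements give the main term of (\ref{Two}). We must show that the other words contribute $O(3^{n/3}e^{-cn})$.

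Let $m\ge3$ be the least length of a non-thin factor of a $2$-balanced word. Along this factor $Y$ changes by at least $5$. Hence either
\begin{equation}\label{Shift}
Y(i+m)-Y(i)\ge-1\ \text{ for all } i,\quad\text{or}\quad Y(i+m)-Y(i)\le1\ \text{ for all } i.
\end{equation}
We use two estimates, both uniform in $m$.

(i) {\it There are $O(3^{\ell/3}e^{-c\ell})$ thin words of length $\ell\ge2m$ satisfying (\ref{Shift}).} Embed the word in a product of loops. In the first case of (\ref{Shift}), it is forbidden that $Y(i)=4$ and $Y(i+m)$ is the lowest level in its class modulo $3$. In the second case, it is forbidden that $Y(i)=0$ and $Y(i+m)$ is the highest. This gives $\gg\ell$ disjoint pairs of loops, for each of which at least one of the nine choices is excluded.

(ii) {\it There are $O(m^23^{\ell/3}(2/3)^{m/3})$ non-thin words of length $\ell\le2m$ whose factors shorter than $m$ are thin.} Such a word has a minimal non-thin factor, of length at least $m$. In its interior, $Y$ is within $4$ of both end values, so it stays on four levels. The rest of the word consists of $O(1)$ thin pieces.

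If $m>n/2$, then (ii) suffices. If $m_0\le m\le n/2$ with a large constant $m_0$, cut the word into pieces of length $2m$ and $O(1)$ thin pieces. By (i) and (ii), each piece of length $2m$ has at most $3^{2m/3}e^{-cm}$ possibilities. The total is $O(3^{n/3}e^{-cn})$, also after summing over $m$.

For $m<m_0$ we use the parsing of \S2 with $\alpha=1/3$ and $L\ge 2m_0$. By (i) we may take $Z_1\ll3^{L/3}e^{-cL}$, and Lemma \ref{Norm} gives $Z_2\le2^{M/2}e^{O(L)}$. Since $2^{1/2}<3^{1/3}$, condition (\ref{Crit}) holds with some $\mu<3^{1/3}$ when $L$ and $M/L$ are large. This proves (\ref{Two}). \qed

\section{Preliminaries}
Hereafter $k\ge3$. Let $A$ be the adjacency matrix of the path graph on $\{1,\dots,k+1\}$. Its eigenvalues of largest modulus are $\pm\lambda$, and they are simple. The next lemma is the reason for the restriction on $k$.

\begin{lem}\label{Stair}
Let $v$ be an integer valued function on $[0,n]$ with increments $0$ or $1$. There are $O(\lambda^n\theta^{v(n)-v(0)})$ paths with $v\le T\le v+k$, where
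$$
\theta=\cos\frac\pi K+\frac{2\sin^2(\pi/K)}{K\cos(\pi/K)}<1,\qquad K=k+2.
$$
\end{lem}
\begin{proof}
The inequality $\theta<1$ is equivalent to $\cos(\pi/K)>2/k$, which holds for $k\ge3$. Use the coordinate $j=T-v+1\in[1,k+1]$, and extend vectors by zero outside this interval. A vector $x$ of weighted path counts becomes $Ax$ when $v$ stays constant. When $v$ increases it becomes $Bx$, where $(Bx)(j)=x(j)+x(j+2)$. Let $\psi(j)=\sin(\pi j/K)$ on $[1,k+1]$, so $A\psi=\lambda\psi$. Since $\psi\gg1$, it suffices to start with the restriction of $\psi$ to one parity class and to bound the final value of $x\cdot\psi$.

At each time, $x$ is supported on one parity class, and we claim that $r=x/\psi$ is non-increasing on it. Indeed, $(Ax)(j)/(\lambda\psi(j))$ is a weighted mean of $r(j-1)$ and $r(j+1)$. Likewise $(Bx)(j)/\psi(j)$ is a weighted mean of $r(j)$ and $r(j+2)$, multiplied by $1+\psi(j+2)/\psi(j)$. The last factor is non-increasing, as $\psi$ is log-concave. The claim follows by induction.

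We have $Ax\cdot\psi=\lambda\,x\cdot\psi$. Summing over the parity class of $x$ and using Chebyshev's inequality for oppositely ordered sequences, we also have
$$
Bx\cdot\psi=\sum\psi(j)^2r(j)\Bigl(1+\frac{\psi(j-2)}{\psi(j)}\Bigr)
\le(x\cdot\psi)\Bigl(1+\frac{\sum\psi(j)\psi(j-2)}{\sum\psi(j)^2}\Bigr).
$$
If $\psi'$ is the restriction of $\psi$ to this class, then $\|\psi'\|^2=K/4$ and
$$
\lambda^2\|\psi'\|^2=\|A\psi'\|^2\ge2\sum\psi(j)^2+2\sum\psi(j)\psi(j-2)-2\sin^2\frac\pi K.
$$
Thus $Bx\cdot\psi\le\bigl(\frac{\lambda^2}2+\frac4K\sin^2\frac\pi K\bigr)\,x\cdot\psi=\lambda\theta\,x\cdot\psi$.
\end{proof}

\begin{lem}\label{Stable}
For every $\varepsilon>0$ we have $B_k(n)\ll_\varepsilon\lambda^ne^{\varepsilon n}$. Moreover there is $\gamma=\gamma(\varepsilon)>0$ such that only $O_\varepsilon(\lambda^ne^{-\gamma n})$ of these words satisfy $s(T)\ge\varepsilon n$.
\end{lem}
\begin{proof}
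For $\eta\ge0$, an $\alpha$-thin path can be shifted so that Lemma \ref{Stair} applies with $v(i)=\lceil\eta i+\rho\rceil$, for one of $n+1$ values of $\rho$. By symmetry,
$$
h_k(\alpha)\le\log\lambda+|2\alpha-1|\log\theta\qquad(0\le\alpha\le1).
$$
Theorem \ref{Slope} now gives the first assertion. It also reduces the second to words with a slope within $1/(2M)$ of $1/2$, for any fixed $M$.

Parse these words as in \S2 with $\alpha=1/2$. Record the list, the order of the short and long blocks, the prefix $z$ of each long block, and $k+1$ consecutive levels containing each short block. There are $O_{L,M}(1)\exp(O(n/L+nL/M))$ records. A record assigns a corridor to each block, with excess at most $O(1)$ for a short block and at most $O(L)$ for a long one. If $s(T)\ge\varepsilon n$, the values $s(V)$ of these corridors add up to at least $\varepsilon n-n/L-M$. By Lemma \ref{Norm}, the number of words in question is
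$$
\ll_{L,M}\lambda^n\exp\bigl(O(n/L+nL/M)-c\varepsilon n\bigr).
$$
Take $L$ and $M/L$ large.
\end{proof}

\begin{lem}\label{Avoid}
Partition $\{0,\dots,n\}$ into $r$ intervals, called pieces. On each piece prescribe a set of levels $[v,v+k]$ and the parity of $T(i)-i$, and consider the functions $T$ which are such paths on every piece. Let $N$ pairs of times $(i,i')$ be given, with $|i-i'|\ge k$. Assume that each of these times is at distance at least $k$ from the ends of its piece and belongs to at most four pairs. For each pair, fix target values for $T(i)$ and $T(i')$ obeying the prescriptions. Then at most $(k+1)^r\lambda^ne^{-cN}$ functions miss a target in every pair.
\end{lem}
\begin{proof}
There are at most $(k+1)^r\lambda^n$ functions. Choose one uniformly at random. Select $\gg N$ pairs such that the closed $k$-neighborhoods of different pairs are disjoint, and condition on the values at distance at least $k$ from all selected times. The selected pairs become independent. Any two of $k+1$ levels can be joined within these levels in any number $\ge k$ of steps of the right parity. So each pair attains both targets with conditional probability at least $2^{-4k}$.
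\end{proof}

\section{Proof of Theorem \ref{Main}}
We attach a strip to each $k$-balanced word, bound the number of words in a given strip, and then sum over the strips. The function $\eta\mapsto w_\eta(T)$ is convex and piecewise linear. Define $\delta\in[0,3k]$ by
$$
k+1+\delta=\max\Bigl(k+1,\ \min_{\eta\in\R} w_\eta(T)\Bigr),
$$
and let $\eta\in[-1,1]$ be the number of least absolute value with $w_\eta(T)\le k+1+\delta$. Exchanging the letters changes the sign of $\eta$, so we assume $\eta\ge0$. Normalize $T$ so that $\rho=\min_i(T(i)-\eta i)\in[0,1)$. Then
\begin{equation}\label{Strip}
0\le T(i)-\eta i-\rho\le k+1+\delta.
\end{equation}
We call $(\eta,\rho,\delta)$ the {\bf invariants} of the word. Times of equality on the left of (\ref{Strip}) are {\bf bottom times}, and those on the right are {\bf top times}. If both exist, the left and right derivatives of $w_\eta(T)$ in $\eta$ are the least and greatest values of $b-a$, over bottom times $b$ and top times $a$. So for $\eta>0$, a path satisfying (\ref{Strip}) has the invariants $(\eta,\rho,\delta)$ if and only if
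\begin{equation}\label{Touch}
\begin{gathered}
\text{some bottom time precedes some top time, and}\\
\text{if $\delta>0$, some top time precedes some bottom time.}
\end{gathered}
\end{equation}
Condition (\ref{Touch}) also holds if $\eta=0$ and $\delta>0$; then $\delta$ is an integer. Whenever $\delta>0$, it yields three times which are alternately of the two kinds. If $\eta>0$, we compare two times of the same kind when $\delta>0$, and of different kinds when $\delta=0$. This shows that $\eta$ is rational, with denominator dividing the distance between the two times. In particular $\eta n\ge1$.

\begin{lem}\label{Flat}
There are $O(n\lambda^n)$ words with $\eta=\delta=0$.
\end{lem}
\begin{proof}
These words have range at most $k+1$, and $O(\lambda^n)$ of them have smaller range. So let $\min T=0$ and $\max T=k+1$. A {\it crossing} is an interval joining the two extreme levels without visiting either in between. The {\it core} extends from the beginning of the first crossing to the end of the last. On each side of the core, $T$ stays on $k+1$ levels. It therefore suffices to show that there are $O(\lambda^\ell e^{-c\ell})$ cores of length $\ell$.

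By Lemma \ref{Stable}, we may assume that there are fewer than $\varepsilon\ell$ crossings, for a small fixed $\varepsilon$. Fix their positions and directions, in $\exp(O(\varepsilon\log(1/\varepsilon)\ell))$ ways. The interior of a crossing $I$ stays on $k$ levels, so it has $O(\lambda^{|I|}e^{-c|I|})$ possibilities. Let $J$ be the interval between consecutive crossings $I,I'$, whose outer endpoints $b,b'$ are at level $0$, say. On $J$ the path lies in $[1,k+1]$. By (\ref{Bal}), it cannot have $T(i)=T(i')=k+1$ with $i+i'=b+b'$. As $b+b'$ is even, Lemma \ref{Avoid} leaves
$$
\ll\lambda^{|J|}\exp\bigl(-c\max(0,|J|-|I|-|I'|)\bigr)
$$
possibilities on $J$. If the crossings have total length $r$, the product of all these bounds is at most $\lambda^\ell\exp(O(\varepsilon\ell)-cr-c\max(0,\ell-3r))$. Since $r+\max(0,\ell-3r)\ge\ell/3$, a small $\varepsilon$ completes the proof.
\end{proof}

\begin{lem}\label{Wide}
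There is $R=R(k)$ such that if $\delta>0$ and $\delta\ge R\eta$, then $O(\lambda^ne^{-c\delta n})$ words have the invariants $(\eta,\rho,\delta)$.
\end{lem}
\begin{proof}
We choose a small $\varepsilon$, and then a large $R\ge\max(k+1,1/\varepsilon)$. Put $X=\delta n$. If $\eta>0$ then $X\ge R$. If $\eta=0$ then $X\ge n$, so we may again assume $X\ge R$.

The strip (\ref{Strip}) contains more than $k+1$ levels exactly at the times with $\langle-\eta i-\rho\rangle\le\delta$. There are at most $6X$ such times, and they include all top and bottom times. They form $O(X/R)$ intervals, which we call {\it zones}. (If $\delta\ge1$, the only zone is $[0,n]$.) The remaining times form $O(X/R)$ intervals, on each of which $T$ lies on $k+1$ known levels.

Call a zone of length $\ell$ {\it rough} if $s\ge\varepsilon\ell$ for the restriction of $T$ to it. Apply the second part of Lemma \ref{Stable} to the rough zones, and the first part, with $\gamma\varepsilon/12$ in place of $\varepsilon$, to the others. The number of paths whose rough zones have total length at least $\varepsilon X$ is then at most
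$$
\lambda^n\exp\bigl(O_\varepsilon(X/R)-\gamma\varepsilon X/2\bigr).
$$
This is acceptable for large $R$.

For any other path, the values of $s$ on the zones add up to at most $7\varepsilon X$. Cutting the zones greedily, we partition $\{0,\dots,n\}$ into $O(\varepsilon X)$ pieces on which $T$ has range at most $k$. Let $v(i)$ be the minimum of $T$ on the piece containing $i$. The three alternating times give two differences $m_-<0<m_+$ of the form $b-a$, with $b$ a bottom time and $a$ a top time, such that $m_+-m_-\le n$. Record the pieces, the function $v$, the parities, and $m_\pm$. There are $\ll X^3\exp(O(\varepsilon\log(1/\varepsilon)X))$ records. For $m=m_\pm$, (\ref{Bal}) gives
\begin{equation}\label{Forbid}
T(i+m)-T(i)\le k-1+\eta m-\delta,\qquad\text{where }\ \eta m-\delta\in\Z.
\end{equation}
Also $|m|\ge k+1$, because $k+1+\delta\le(1+\eta)|m|$ and $\delta\ge(k+1)\eta$.

Let $\Omega\subset[0,n)$ be a union of disjoint intervals of $m_+-m_-$ integers, with $|\Omega|\ge n/2$. Let $f$ rotate each of these intervals by $m_+$. Then $f$ permutes $\Omega$, and $f(i)-i\in\{m_-,m_+\}$. The integers
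$$
\Gamma(i)=v(f(i))-v(i)-\eta(f(i)-i)+\delta
$$
are $O(1)$ by (\ref{Strip}), and their sum is $\delta|\Omega|\ge X/2$. So $\Gamma(i)\ge1$ for $\gg X$ values of $i$. This remains true after we discard the $O(\varepsilon X)$ values for which $i$ or $f(i)$ is within $k+1$ of an end of its piece.

For each remaining $i$, put $m=f(i)-i$ and choose $i'\in\{i,i+1\}$ at which the level $v(i)$ has the right parity. Take $v(i)$ as the target at $i'$, and the highest permitted level as the target at $i'+m$. The latter is at least $v(f(i))+k-1$, so attaining both targets would violate (\ref{Forbid}). By Lemma \ref{Avoid}, a record accounts for at most $\lambda^n\exp(O(\varepsilon X)-cX)$ words, with $c$ independent of $\varepsilon$. This suffices when $\varepsilon$ is small.
\end{proof}

For narrower strips we repeat the parsing of \S2, measuring time in units of $1/\eta$. The point is that the number of lists can be bounded independently of $\eta$.

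\begin{lem}\label{Narrow}
Fix $R\ge1$. If $0<\eta\le1$ and $0\le\delta\le R\eta$, then $O(\lambda^ne^{-c\eta n})$ $k$-balanced paths satisfy (\ref{Strip}). Here and in the proof, constants may depend on $R$.
\end{lem}
\begin{proof}
Put $\sigma=(R+1)\eta$. We use the following fact several times: for $L\ge1$, a band of slope $\eta$ and height $O(\eta)$ has $O(L)$ lattice points over an interval of length $O(L/\eta)$.

For $v\in\Z$, let $x_v$ be the least integer with $\eta x_v+\rho\ge v$. The block of size $L$ at $x_v$ is the path $P(i)=T(x_v+i)-v$ on $[0,\ell]$, where $\ell=x_{v+L}-x_v$. It satisfies $|\ell-L/\eta|<1$ and
\begin{equation}\label{Band}
0\le P(i)-\eta i\le k+1+\sigma.
\end{equation}
Let $L<M$ be large constants. Start at the first $x_v\ge0$ and continue as long as $x_{v+M}\le n$. Take the block of size $L$ if it has $w_\eta<k+1$, and call it short. Otherwise take the block of size $M$, and call it long. Two end pieces are left over. Over each of them the strip gives corridors of excess at most $O(M)$. By Lemma \ref{Norm}, an end piece of length $\ell$ has $O_M(\lambda^\ell)$ possibilities.

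For a short block put $y=\min(2\sigma,\min_i(P(i)-\eta i))$. There are $O(L)$ possible values of $y$, and $\lceil\eta i+y\rceil\le P(i)\le\lceil\eta i+y\rceil+k$. By Lemma \ref{Stair}, there are $O(L\theta^L\lambda^\ell)$ short blocks of length $\ell$. Fix $L$ so that this is at most $\lambda^\ell/4$.

In each long block choose $a,b\le L/\eta+1$ with
$$
k+1\le W:=(P(a)-\eta a)-(P(b)-\eta b)\le k+1+\sigma.
$$
The {\it class} of the block is $(\ell,a,P(a),b,P(b))$. Both chosen points are within $\sigma$ of the boundary of (\ref{Band}), so there are $O(L^2)$ classes. Call a lattice point $(i,y)$ {\it inner} if $2\sigma<y-\eta i<k+1-\sigma$. For a class occurring in $T$, let the corridor $V$ consist of the points visited by the blocks of $T$ in this class, together with all inner points of the same parity. Only $O(M)$ points of the band are not inner. So the list of these corridors has $O_{L,M}(1)$ possibilities.

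Define $u,l$ as in Lemma \ref{List} and put $m=b-a$. We claim that
$$
u(i+m)-l(i)\le2k-W\le k-1.
$$
If both points are visited, this is Lemma \ref{Pair}. If one is inner, the left side is less than $k+1-\sigma\le2k+2-W$, and the claim follows because $u(i+m)-l(i)+W$ is an even integer. Summing over $i$, we get
$$
e(V)\le\sum_{i\in I}(u(i)-k)+\sum_{i\in I'}(1-l(i)),
$$
where $I,I'$ are intervals of $|m|$ integers. Since $V_i$ and $V_{i+1}$ have opposite parities, (\ref{Band}) gives
\begin{align*}
u(i)+u(i+1)&\le2k+1-2\langle\eta i+\eta+\sigma\rangle+O(\eta),\\
l(i)+l(i+1)&\ge1+2\langle-\eta i\rangle-\eta.
\end{align*}
Now $\eta m=W-P(a)+P(b)$ is within $\sigma$ of an integer, and $|\eta m|\le L+1$. So, up to $O(1)$, the intervals $I,I'$ consist of $O(L)$ whole periods of these fractional parts. By comparison with an integral, each fractional part sums to $|m|/2+O(L)$. Therefore $e(V)\le O(L)$.

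The band (\ref{Band}) rises by $M+O(1)$, so $s(V)\gg M$. By Lemma \ref{Norm}, a given list allows $\ll L^2e^{O(L)-cM}\lambda^\ell$ long blocks of length $\ell$. Fix $M$ so that this is at most $\lambda^\ell/4$. For a given list, the number of paths with exactly $r$ blocks is then $O_M(2^{-r}\lambda^n)$. Since $r\ge\eta n/M-O(1)$, the lemma follows.
\end{proof}

We now sum over the invariants. By Lemmas \ref{Flat} and \ref{Wide}, the case $\eta=0$ contributes $O(n\lambda^n)$. For $\eta>0$ write
$$
\eta=\frac pq,\qquad\rho=\frac tq,\qquad\delta=\frac dq,\qquad j=\Bigl\lfloor\frac{pn+t}q\Bigr\rfloor,
$$
with $(p,q)=1$. Then $t,d$ are integers, $q\le n$ and $p\le j$. Let $N(p,q,t,d)$ be the number of $k$-balanced words with these invariants. Since $j\le\eta n+1$ and $d\le\delta n$, Lemmas \ref{Wide} and \ref{Narrow} give
\begin{equation}\label{Dom}
N(p,q,t,d)\ll\lambda^ne^{-c(j+d)}.
\end{equation}
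Call $\tau=(j,d,p,q\bmod2p,t\bmod2p)$ the {\bf type}. There are $O(j^3)$ types with given $j,d$. For $j\ge2$, the pairs $(q,t)$ range over the polygon $0\le t<q$, $jq\le pn+t<(j+1)q$, with $N=0$ if $q>n$ or $q<p$. This polygon has area $p^2n^2/(j(j^2-1))$ and diameter $O(n)$. So a type contains
\begin{equation}\label{Pairs}
\frac{n^2}{4j(j^2-1)}+O(n)
\end{equation}
pairs. For $j=1$ we keep the restriction $q\le n$.

Put $z_v=\lfloor(qv-t)/p\rfloor$ and
$$
G=\min(-z_0,\ z_1,\ n-z_j,\ z_{j+1}-n)\ge0.
$$
A type contains $O(n(g+1))$ pairs with $G\le g$, since for each $q$ there are $O(g+1)$ such $t$. Put $E=2d+2$ and call $(q,t)$ {\bf generic} if $G\ge2E+j$. In that case $q/p>4E$, and the {\it windows} $[z_v-E,z_v+E]$, $1\le v\le j$, are disjoint and lie in $[0,n]$. They leave $j+1$ gaps, each of length at least $G/2$.

For a generic pair, the strip (\ref{Strip}) looks as follows. In the gap between $z_v$ and $z_{v+1}$, it consists of the levels $v+1,\dots,v+k+1$. In the $v$-th window put $H=qv-pi-t$. There the strip consists of the levels $v+1,\dots,v+k$, the level $v$ where $H\ge0$, and the level $v+k+1$ where $H\le d$. Call a point of the strip {\it critical} if its vertical distance from the boundary is at most $2\delta$. These are the points of level $v$ with $0\le H\le2d$ and those of level $v+k+1$ with $|H|\le d$. All of them lie in the windows.

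Suppose that a path in the strip violates (\ref{Bal}). The left side is then at least $2k+2$, and it is at most $2k+2+2\delta<2k+3$. So all four points are critical, $a,a'$ on the upper side and $b,b'$ on the lower side, and the numbers of their windows satisfy
\begin{equation}\label{Index}
v_a+v_{a'}=v_b+v_{b'}.
\end{equation}
Thus both (\ref{Bal}) and (\ref{Touch}) depend only on the restriction of the path to the windows. Replacing $(q,t)$ by another generic pair $(q+2pr,t+2pr')$ translates the $v$-th window by $2(rv-r')$. This preserves $H$ and the order of times. It also preserves the relation $a+a'=b+b'$ for quadruples satisfying (\ref{Index}). Hence the finite set of permitted contents of the $j$ windows depends only on $\tau$, and not on $q$, $t$ or $n$.

For given contents, the gaps can be filled independently. An inner gap of length $g$ contributes an entry of $A^g$, and each of the two outer gaps contributes an entry of $A^g\mathbf 1$. Each such entry equals $\lambda^g(1+O(e^{-cg}))$ times a number depending only on its position and the parity of $g$. This number vanishes only for an inner gap of the wrong parity. The gaps have total length $n-2Ej$, and their parities are determined by $\tau$ and $n\bmod2$. So for generic pairs,
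\begin{equation}\label{Local}
N(p,q,t,d)=\gamma_\tau\lambda^n\bigl(1+O(je^{-cG})\bigr),
\end{equation}
where $\gamma_\tau\ge0$ depends only on $\tau$ and $n\bmod2$. If $j=1$, a generic pair has $N=0$, because $q>2E$ would have to divide the distance between two times in the single window. If $j\ge2$, letting $n,G\to\infty$ in (\ref{Dom}) and (\ref{Local}) gives $\gamma_\tau\ll e^{-c(j+d)}$.

The sum of $e^{-cG}$ over the pairs of one type is $O(n)$, and $O(n(j+d))$ of these pairs are not generic. By (\ref{Dom}), (\ref{Pairs}) and (\ref{Local}), the type $\tau$ contributes
$$
\frac{\gamma_\tau}{4j(j^2-1)}\,n^2\lambda^n+O\bigl((j+d)e^{-c(j+d)}\,n\lambda^n\bigr),
$$
without the first term if $j=1$. Summing over the types and both signs of $\eta$, we obtain (\ref{Gen}) with
\begin{equation}\label{Const}
C_k(n)=\sum_{\tau:\ j\ge2}\frac{\gamma_\tau}{2j(j^2-1)}.
\end{equation}

The parity of $n$ enters only through $A^g\mathbf 1$ for the last gap. For odd $k$, the vector $\mathbf 1$ is orthogonal to the eigenvector of $-\lambda$, so this parity plays no role. To see that $C_k(n)>0$, take $j=2$, $d=0$, $p=1$ and $q\equiv k\pmod2$, and fill the two windows with
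$$
3,\ 2,\ 1,\ 2,\ 3\qquad\text{and}\qquad k+1,\ k+2,\ k+3,\ k+2,\ k+1.
$$
The only critical points are the two centers. So (\ref{Touch}) holds, and no quadruple satisfies (\ref{Index}). The inner gap has the right parity, whence $\gamma_\tau>0$. This completes the proof of Theorem \ref{Main}. \qed

\medskip
To deduce Corollary \ref{Conc}, note that the words in question have range greater than $k+r$. If $\eta=0$, then $\delta>r-1$ and Lemma \ref{Wide} applies. If $\eta>0$, the range is at most $k+2+j+d$, so $j+d>r-2$. A type contains $O(n^2)$ pairs, so by (\ref{Dom}) there are $O(n^2\lambda^ne^{-cr})$ such words. Finally $B_k(n)\gg n^2\lambda^n$ by (\ref{Gen}). \qed

\begin{rem}
For $k\ge3$, the thin words alone do not give the constant (\ref{Const}). Take $j=3$, $d=p=1$ and $q\equiv k+1\pmod 2$, with contents whose only critical points are $(z_1,1)$, $(z_2-1,k+3)$ and $(z_3,3)$. They are permitted, since $2(z_2-1)\ne z_1+z_3$. So $\gamma_\tau>0$ for a type with $\delta>0$. A positive proportion of the $k$-balanced words is therefore not $\alpha$-thin for any $\alpha$.
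\end{rem}

\end{document}
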